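\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\G}{\mathbf G}
\newcommand{\bbU}{\mathbb U}
\newcommand{\bbV}{\mathbb V}
\newcommand{\CU}{C_{\mathbb U}}
\newcommand{\aU}{\alpha_{\mathbb U}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\LZ}{\mathrm{LOLZ}}
\newcommand{\STEP}[1]{\par\smallskip\noindent\emph{#1}}

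\title{On the accuracy of beam selection in the\\
Darwin--Howie--Whelan equations for thick specimens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations in transmission electron microscopy solve the
Darwin--Howie--Whelan equations for a finite set of beams. We improve the
estimates of Koprucki, Maltsi, and Mielke for the resulting error. For wave
number $|k_0|$ and thickness $z_*$ we show that the lowest-order Laue zone is
accurate up to $O(|k_0|^{-2}+z_*|k_0|^{-3})$, without any restriction on $z_*$.
At normal incidence this order is exact for every potential that varies along
the beam. For arbitrary orientations we replace the exponential growth in
$z_*$ of the cut-off error by quasi-polynomial growth.
\end{abstract}

\section{Introduction}

The Darwin--Howie--Whelan (DHW) equations \cite{Dar,HW} are a standard model
for the passage of fast electrons through a crystal in transmission electron
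microscopy (TEM). A plane wave with wave vector $k_0\in\R^d$ enters the
specimen at $z=0$ and leaves it at $z=z_*$, where $z=x\cdot\nu$ and $\nu$ is
the unit normal. The potential
$\cU(x)=\sum_{g\in\Lambda^*}U_g\ee^{2\pi\ii g\cdot x}$ creates one diffracted
beam for each point $g$ of the dual lattice $\Lambda^*$. Having selected a set
$\G\subset\Lambda^*$ of beams, one computes their amplitudes
$\psi^\G=(\psi_g)_{g\in\G}$ from
\begin{equation}\label{eq:DHW}
\begin{aligned}
&\frac{\rho_g}{\pi}\,\dot\psi_g=\ii\Big(\sigma_g\psi_g+\sum_{h\in\G}U_{g-h}\psi_h\Big),
\qquad \psi_g(0)=\delta_{0,g},\qquad g\in\G,\\
&\text{where }\rho_g=(k_0{+}g)\cdot\nu\ \text{ and }\
\sigma_g=|k_0|^2-|k_0{+}g|^2 .
\end{aligned}
\end{equation}
The dot denotes the derivative in $z$. We take the lattice constant as the
unit of length.

The dependence of $\psi^\G$ on $\G$ was analyzed by Koprucki, Maltsi, and
Mielke in \cite{KMM}. They assume $|U_g|\le\CU\ee^{-\aU|g|}$, work inside
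$\G_\gamma=\{g\in\Lambda^*\mid\rho_g\ge\gamma\rho_0\}$ with
$\gamma\in{]0,1[}$, and use the flux norm
$\|\psi\|^2=\sum\rho_g|\psi_g|^2$. Let $\ell=\rho_0/\CU$ be the scattering
length and $\delta=(\delta_{0,g})_g$. Their first main result
\cite[Thm.\,3.6, Cor.\,3.7]{KMM} says that discarding the beams with $|g|>M$
causes a relative error of at most
\begin{equation}\label{eq:old1}
N\exp\big(Nz/\ell-\alpha M\big),\qquad\text{where }0<\alpha<\aU .
\end{equation}
The second concerns the lowest-order Laue zone $\G_\LZ$, which is a disk in a
lattice plane orthogonal to $k_0$. For the error
\begin{equation}\label{eq:defE}
\cE(z):=\big\|\psi^{\G_\LZ}(z)-\psi^{\G_\gamma}(z)|_{\G_\LZ}\big\|\big/\|\delta\|
\end{equation}
it is shown in \cite[Thm.\,4.2]{KMM} that
\begin{equation}\label{eq:old2}
\sup_{z\in[0,z_*]}\cE(z)\le N\Big(\frac1{|k_0|^2}+\frac{z_*}{\ell^2}\Big)
\qquad\text{if }z_*\le N_0|k_0|^{1/3}\ell .
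\end{equation}
In the simulations of \cite{KMM} the true error is almost three orders of
magnitude below $z_*/\ell^2$. This leads to two questions:
\begin{itemize}
\item What is the exact order of $\cE$, and at which thickness does the
approximation break down?
\item Does the cut-off radius $M$ have to grow linearly with the thickness?
\end{itemize}

The first question is answered in Section \ref{se:special}. Theorem
\ref{th:LOLZ} states that
\begin{equation}\label{eq:new2}
\cE(z)\le N\Big(\frac1{\ell^2}+\frac{z}{|k_0|\,\ell^2}
+\frac z\ell\,\ee^{-c|k_0|^{1/2}}\Big)\qquad\text{for all }z\ge0,
\end{equation}
with $N$ and $c$ independent of $|k_0|$ and $\CU$. This implies
\eqref{eq:old2} for every specimen that is at least one lattice constant
thick. It removes the restriction on $z_*$, and it gains a full factor
$|k_0|$ in the term that grows with $z$. For a fixed potential no further
gain is possible. Indeed, let $k_0$ be parallel to $\nu$. Then Theorem
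\ref{th:sharp} gives, for \emph{every} potential that is not constant along
$\nu$, for large $|k_0|$, and for all $z_*\ge1$,
\begin{equation}\label{eq:sharp}
c\,\min\Big\{1,\frac1{|k_0|^2}+\frac{z_*}{|k_0|^3}\Big\}\le
\sup_{z\in[0,z_*]}\cE(z)\le
N\min\Big\{1,\frac1{|k_0|^2}+\frac{z_*}{|k_0|^3}\Big\},
\end{equation}
where now the constants depend on $\cU$. So the breakdown occurs at
$z_*\sim|k_0|^3$, whereas \eqref{eq:old2} reaches $z_*\sim|k_0|^{4/3}$. The
upper bound is a case of a general reduction to sublattices (Theorem
\ref{th:reduction}), which also covers tilted beams and improves the estimate
for systematic rows.

The answer to the second question is negative, whatever the orientation of
the crystal. In Section \ref{su:cutoff} we replace \eqref{eq:old1} by
\begin{equation}\label{eq:new1}
\exp\big(N\lambda(z)^p-\alpha M\big)\qquad\text{with }
\lambda(z):=1+\CU^{1/2}+\log(1{+}z/\ell).
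\end{equation}
The range of $\alpha$ is the same, $N$ is independent of $k_0$, and $p$
depends only on $d$, with $p=6$ for $d=3$. Hence $M$ only has to grow like a
power of $\log(z_*/\ell)$. We also show that for $d=3$ the underlying
weighted estimate is false with $p=1$. We do not know the best value of $p$.

To our knowledge, \eqref{eq:old1} and \eqref{eq:old2} have not been improved
before. In the physical literature, the influence of discarded beams is
described by the potentials of Bethe \cite{Bet}, and the reduction to one Laue
zone is known as the projection approximation, see e.g.\ \cite{Ber}. Our
tools have well-known origins. Exponential weights for resolvents go back to
Combes and Thomas \cite{CT} and Agmon \cite{Agm}. The clustering of lattice
points on spheres goes back to Jarn\'{\i}k \cite{Jar} and Connes \cite{Con}.
Bourgain \cite{Bou} used such clusters to prove slow growth of Sobolev norms
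for Schr\"odinger equations on tori, see also \cite{Wan,BM}. In contrast to
these works we need exponential weights and uniformity in $k_0$. The phase
transformation in Section \ref{su:averaging} is the one that produces
Kapitza's effective potential for a quantum particle in a rapidly oscillating
field \cite{CSW,RGF}, and Lemma \ref{le:decouple} follows Davis and Kahan
\cite{DK}.

Finally, as in \cite{KMM}, our reference solution is $\psi^{\G_\gamma}$. We do
not estimate the modeling error between \eqref{eq:DHW} and the Schr\"odinger
equation, and we do not treat absorption.

\section{The modeling}

\subsection{Assumptions and notation}

We refer to \cite[Sec.\,2]{KMM} for the derivation of \eqref{eq:DHW}.
Throughout, $d\ge2$, $\rho_0>0$, and
\begin{equation}\label{eq:U}
U_{-g}=\overline{U_g}\quad\text{and}\quad |U_g|\le\CU\,\ee^{-\aU|g|}
\qquad\text{for all }g\in\Lambda^*.
\end{equation}
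A set $\G$ is \emph{admissible} if $0\in\G\subset\G_\gamma$. We write $B_r(x)$
for closed balls and set $\G^M=\Lambda^*\cap B_M(0)$. Sequences are extended
by $0$ to all of $\Lambda^*$. The letters $N$ and $c$ denote positive
constants whose values may change. Unless stated otherwise they depend only on
$\Lambda^*$, $\aU$, and $\gamma$.

With $R=\operatorname{diag}(\rho_g/\pi)$,
$\Sigma=\operatorname{diag}(\sigma_g)$, and $\bbU=(U_{g-h})_{g,h\in\G}$,
system \eqref{eq:DHW} reads $\dot\psi=\ii H\psi$ for
$H=R^{-1}(\Sigma{+}\bbU)$. Besides the flux norm $\|\cdot\|$, with scalar
product $\langle\cdot,\cdot\rangle$, we use the unweighted norm
$|v|_2=(\sum|v_g|^2)^{1/2}$, with scalar product $(\cdot,\cdot)$. On
$\G_\gamma$ we have
\begin{equation}\label{eq:norms}
|v|_2\le(\gamma\rho_0)^{-1/2}\|v\|\qquad\text{and}\qquad
\|R^{-1}v\|\le\pi(\gamma\rho_0)^{-1/2}|v|_2 .
\end{equation}
Young's inequality says that a matrix with $|\bbV_{g,h}|\le b_{g-h}$
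satisfies $|\bbV v|_2\le(\sum_gb_g)|v|_2$. In particular,
\begin{equation}\label{eq:W}
\|R^{-1}\bbU v\|\le N\ell^{-1}\|v\| .
\end{equation}
So, for admissible $\G$ and in the flux norm, $H$ is a bounded symmetric
perturbation of a real diagonal operator. Hence it is self-adjoint, and
$\delta$ lies in its domain. The solution $\psi^\G(z)=\ee^{\ii zH}\delta$ is
of class $C^1$, and $\|\psi^\G(z)\|$ and $\|\dot\psi^\G(z)\|$ are constant,
cf.\ \cite[Prop.\,3.1]{KMM}.

\subsection{Restriction to a ball of wave vectors}

The following comparison is taken from the proof of \cite[Thm.\,3.6]{KMM}.

\begin{lemma}[Cut-off]\label{le:cut}
Let $\G$ be admissible, $m>0$, and
$t(z)=\|\psi^\G(z)|_{\G\setminus\G^m}\|$. Then
\[
\|\psi^\G(z)-\psi^{\G\cap\G^m}(z)\|\le t(z)+\frac N\ell\int_0^zt(\zeta)\dd\zeta
\qquad\text{for all }z\ge0 .
\]
\end{lemma}
\begin{proof}
The restriction of $\psi^\G$ to $\G\cap\G^m$ solves the system for
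$\G\cap\G^m$ with an additional forcing term. By \eqref{eq:W} this term has
norm at most $Nt(\zeta)/\ell$. Apply Duhamel's formula and add the norm
$t(z)$ of the remaining components.
\end{proof}

\section{Mathematical estimates}

The exponential growth in \eqref{eq:old1} comes from a Gronwall argument that
lets amplitude pass freely between all beams. However, at a given frequency in
$z$ only the beams close to a certain sphere can carry amplitude. We therefore
choose a separate weight for each frequency, and we make it constant near
these beams.

\subsection{Weights adapted to the Ewald sphere}\label{su:weights}

Fix $a\in{]0,\aU[}$ and set
\[
\beta=\frac{\aU-a}2,\qquad
\sigma_*=2\CU\sum_{g\in\Lambda^*}\ee^{-\beta|g|},\qquad
\kappa=\frac{\pi\sigma_*}{\gamma\rho_0}.
\]
Then $\kappa$ is a constant multiple of $1/\ell$, and \eqref{eq:U} gives
\begin{equation}\label{eq:sum}
\sum\nolimits_{g}\ee^{(a+\beta)|g|}|U_g|\le\sigma_*/2 .
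\end{equation}
For $\tau\in\R$ we define the set of \emph{resonant beams}
$\cR_\tau=\{g\in\Lambda^*\mid|\sigma_g-2\tau\rho_g|\le\sigma_*\}$. Because of
\begin{equation}\label{eq:sphere}
\sigma_g-2\tau\rho_g=|k_0|^2+\tau^2-|k_0+\tau\nu+g|^2,
\end{equation}
it is a finite set close to a sphere. For $\tau=0$ this is the Ewald sphere.
We call $f:\R^d\to{[0,\infty[}$ a \emph{weight} if it is $a$-Lipschitz and
$f(0)=0$. A weight is \emph{$(\tau,L)$-flat} if it is constant on $B_L(g)$
for each $g\in\cR_\tau\cup\{0\}$.

\begin{proposition}[Flat weights]\label{pr:flat}
Let $L>0$ and let $\Phi$ be a weight. Assume that for each $\tau\in\R$ there
is a $(\tau,L)$-flat weight $f_\tau\ge\Phi$. Then, for all admissible $\G$,
\[
\|(\ee^{\Phi}-1)\psi^\G(z)\|\le2\kappa z\,\|\delta\|
\qquad\text{whenever }0\le2\kappa z\le\ee^{\beta L}.
\]
\end{proposition}
\begin{proof}
We may assume that the weights are bounded. Otherwise we truncate all of them
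at height $n$ and let $n\to\infty$. For a bounded weight $f$, multiplication
by $\ee^f$ preserves the domain of $H$, and
\begin{equation}\label{eq:conj}
\ee^fH\ee^{-f}=H+R^{-1}\bbV^f\quad\text{with }
\bbV^f_{g,h}=(\ee^{f(g)-f(h)}{-}1)U_{g-h},\quad
|\bbV^f_{g,h}|\le\ee^{a|g-h|}|U_{g-h}| .
\end{equation}
Fix $z>0$ with $2\kappa z\le\ee^{\beta L}$, write $\psi=\psi^\G$, and set
\[
u(\tau)=\int_0^\infty\ee^{-\zeta/z-2\pi\ii\tau\zeta}\psi(\zeta)\dd\zeta=S_\tau\delta,
\qquad S_\tau=(z^{-1}+2\pi\ii\tau-\ii H)^{-1},\qquad\|S_\tau\|\le z .
\]

\STEP{Step 1. Decay away from the resonant beams.}
Fix $\tau$ and write $f=f_\tau$, $u=u(\tau)$, and $v=\ee^fu$. For
$g\in\G\setminus\{0\}$ we have
\[
\Big(\frac{\rho_g}{\pi z}-\ii(\sigma_g-2\tau\rho_g)\Big)u_g=\ii(\bbU u)_g .
\]
Thus $|u_g|\le|(\bbU u)_g|/\sigma_*$ for $g\notin\cR_\tau\cup\{0\}$. Let
$\Delta(g)=\min\{L,\operatorname{dist}(g,\cR_\tau\cup\{0\})\}$ and
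$y=\ee^{\beta\Delta}v$. Since $f+\beta\Delta$ is $(a{+}\beta)$-Lipschitz,
\[
|y_g|\le\frac1{\sigma_*}\sum_{h\in\G}\ee^{(a+\beta)|g-h|}|U_{g-h}||y_h|
\qquad\text{for }g\notin\cR_\tau\cup\{0\},
\]
while $y_g=v_g$ for the other $g$. By \eqref{eq:sum} we get
$|y|_2\le|v|_2+\frac12|y|_2$, i.e.\ $|y|_2\le2|v|_2$.

\STEP{Step 2. Weighted resolvent estimate.}
If $\Delta(h)+|g{-}h|<L$, then $g$ and $h$ lie in a common ball on which $f$
is constant, so $\bbV^f_{g,h}=0$. Hence, for all $g$ and $h$,
\[
|\bbV^f_{g,h}|\le\ee^{-\beta L}\,\ee^{(a+\beta)|g-h|}|U_{g-h}|\,\ee^{\beta\Delta(h)} .
\]
This gives
$|\bbV^fv|_2\le\frac12\sigma_*\ee^{-\beta L}|y|_2\le\sigma_*\ee^{-\beta L}|v|_2$.
By \eqref{eq:norms} we obtain
$\|R^{-1}\bbV^fv\|\le\kappa\ee^{-\beta L}\|v\|\le\|v\|/(2z)$. From
\eqref{eq:conj} and $\ee^f\delta=\delta$ we have
$v=u+\ii S_\tau R^{-1}\bbV^fv$. Thus $\|v\|\le2\|u\|$, and
\[
\|\ee^\Phi u(\tau)\|\le2\|u(\tau)\|\qquad\text{for all }\tau\in\R .
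\]

\STEP{Step 3. Return to the thickness variable.}
As $\Phi$ does not depend on $\tau$, Plancherel's theorem yields
\[
\int_0^\infty\ee^{-2\zeta/z}\|\ee^\Phi\psi(\zeta)\|^2\dd\zeta
\le4\int_0^\infty\ee^{-2\zeta/z}\|\delta\|^2\dd\zeta=2z\|\delta\|^2 .
\]
By the Cauchy--Schwarz inequality,
$\int_0^z\|\ee^\Phi\psi\|\dd\zeta\le(\ee^2{-}1)^{1/2}z\|\delta\|\le3z\|\delta\|$.
Now \eqref{eq:conj} for $\Phi$ and Duhamel's formula give
\[
(\ee^\Phi-1)\psi(z)=\ii\int_0^z\ee^{\ii(z-\zeta)H}R^{-1}\bbV^\Phi\ee^\Phi\psi(\zeta)\dd\zeta .
\]
Since $\|R^{-1}\bbV^\Phi\|\le\kappa/2$ by \eqref{eq:norms} and
\eqref{eq:sum}, the assertion follows.
\end{proof}

\subsection{Exponential decay of modes in thick specimens}

To find flat weights close to $\alpha|g|$, we show that each resonant beam is
surrounded by a wide shell without resonant beams. Set
\[
p_1=1\qquad\text{and}\qquad p_m=3\cdot2^{m-2}\quad\text{for }m\ge2 .
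\]

\begin{lemma}[Empty shells]\label{le:shell}
For $\Theta>1$ there is $N=N(\Lambda^*,\Theta)$ with the following property.
Let $L\ge\max\{1,\sqrt{2\sigma_*}\}$. Put $r_*=NL^{p_{d-1}}$ if
$|k_0|>NL^{p_d}$, and $r_*=NL^{p_d}$ otherwise. Then for all $\tau\in\R$ and
$g_0\in\cR_\tau$ there is $r\in[L,r_*]$ such that no $g\in\cR_\tau$ satisfies
$r<|g-g_0|\le\Theta r$.
\end{lemma}
\begin{proof}
Let $\xi=k_0+\tau\nu+g_0$ and $X=\cR_\tau-g_0\subset\Lambda^*$. By
\eqref{eq:sphere},
\begin{equation}\label{eq:X}
\big|2\xi\cdot v+|v|^2\big|\le L^2\qquad\text{for all }v\in X .
\end{equation}
Starting with $m=0$, we choose linearly independent $v_1,\dots,v_m\in X$. Let
$V_m$ be their span, $A_m$ the $m$-volume of their parallelepiped (with
$A_0=1$), $\xi_m$ the orthogonal projection of $\xi$ onto $V_m$, and
$r_m=2|\xi_m|+L$. By \eqref{eq:X} we have $X\cap V_m\subset B_{r_m}(0)$.

If no $v\in X$ satisfies $r_m<|v|\le\Theta r_m$, we stop and take $r=r_m$.
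Otherwise such a $v$ lies outside $V_m$, and we set $v_{m+1}=v$. Write
$v=v'+tn$ with $v'\in V_m$, $t>0$, and a unit vector $n\perp V_m$. Then
\eqref{eq:X} gives
\[
2t\,|\xi\cdot n|\le|v|^2+2|\xi_m||v|+L^2\le2|v|^2 .
\]
Hence $r_{m+1}\le r_m+2|\xi\cdot n|\le3|v|^2/t$. For $m=0$ we have
$t=|v|\le\Theta L$, so $A_1\le\Theta L$ and $r_1\le3\Theta L$. In general
$A_{m+1}=tA_m$, so
\[
A_{m+1}r_{m+1}\le3\Theta^2A_mr_m^2 .
\]
In particular $A_2r_2\le NL^3$. Moreover $A_m\ge c$, because
$v_1\wedge\dots\wedge v_m$ is a nonzero element of the lattice
$\bigwedge^m\Lambda^*$. Thus $A_{m+1}r_{m+1}\le N(A_mr_m)^2$, and induction
gives $r_m\le NL^{p_m}$ for all $m\geq1$.

The process stops at some $m\le d$. If $m=d$, then $\xi_d=\xi$, and
\eqref{eq:sphere} for $g_0$ shows $|k_0|\le|\xi|+L\le r_d\le NL^{p_d}$.
So for larger $|k_0|$ it stops at some $m\le d-1$.
\end{proof}

We can now improve \cite[Thm.\,3.4]{KMM}, where the norm
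$\|\psi\|_\alpha=\|(\ee^{\alpha|g|}\psi_g)_g\|$ is bounded by
$\ee^{Nz/\ell}\|\delta\|$. Recall $\lambda(z)$ from \eqref{eq:new1}.

\begin{theorem}[Quasi-polynomial growth of weighted norms]\label{th:weighted}
For $\alpha\in{]0,\aU[}$ there is $N=N(\Lambda^*,\aU,\gamma,\alpha)$ such that
for all $k_0$, all admissible $\G$, and all $z\ge0$
\[
\|\psi^\G(z)\|_\alpha\le\exp\big(N\lambda(z)^p\big)\|\delta\|\qquad\text{with }p=p_d .
\]
If $|k_0|>N\lambda(z)^{p_d}$, then this holds with $p=p_{d-1}$.
\end{theorem}
\begin{proof}
We use Section \ref{su:weights} with $a=(\alpha{+}\aU)/2$. Set
$\Theta=4a/(a{-}\alpha)>4$, so that $\Theta/(\Theta{-}4)=a/\alpha$, and
\[
L=\max\big\{1,\sqrt{2\sigma_*},\beta^{-1}\log(1{+}2\kappa z)\big\}\le N\lambda(z).
\]
Let $r_*$ be as in Lemma \ref{le:shell} and fix $\tau$.

\STEP{Step 1. Covering the resonant beams.}
Lemma \ref{le:shell} assigns a radius to each point of $\cR_\tau$. We select
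points $g_1,g_2,\dots$ with radii $s_1,s_2,\dots$ as follows: $g_j$ has the
largest radius among the points of $\cR_\tau$ outside
$\bigcup_{i<j}B_{s_i}(g_i)$. After finitely many steps these balls cover
$\cR_\tau$. For $i<j$ we have $s_i\ge s_j$ and $|g_i{-}g_j|>s_i$, hence
$|g_i{-}g_j|>\Theta s_i$. So the balls $B_{\Theta s_j/2}(g_j)$ are pairwise
disjoint.

\STEP{Step 2. Collapsing the clusters.}
Define $T(x)=x$ outside these larger balls, $T(g_j)=g_j$, and
\[
T(x)=g_j+\frac{\Theta}{\Theta-4}\big(|x{-}g_j|-2s_j\big)_+\frac{x-g_j}{|x-g_j|}
\qquad\text{for }0<|x-g_j|\le\Theta s_j/2 .
\]
The map $T$ is continuous, and it is $(a/\alpha)$-Lipschitz on each ball. By
splitting line segments, it is $(a/\alpha)$-Lipschitz on $\R^d$. It satisfies
$|T(x)-x|\le2r_*$ and is constant on each $B_{2s_j}(g_j)$. Since $L\le s_j$,
it is constant on $B_L(g)$ for each $g\in\cR_\tau$.

\STEP{Step 3. Conclusion.}
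The function $f_\tau(x)=\alpha(|T(x)|-3r_*)_+$ vanishes on $B_L(0)$, so it is
a $(\tau,L)$-flat weight. It dominates $\Phi(x)=\alpha(|x|-5r_*)_+$.
Proposition \ref{pr:flat} gives
$\|\psi^\G(z)\|_\alpha\le\ee^{5\alpha r_*}(1{+}2\kappa z)\|\delta\|$, which
implies both assertions.
\end{proof}

\subsection{Error estimates for finite sets of beams}\label{su:cutoff}

\begin{corollary}[Cut-off error]\label{co:cut}
Let $\alpha$ and $p$ be as in Theorem \ref{th:weighted} and $M>0$. If two
admissible sets satisfy $\G^{(1)}\cap\G^M=\G^{(2)}\cap\G^M$, then
\[
\|\psi^{\G^{(1)}}(z)-\psi^{\G^{(2)}}(z)\|\le
\exp\big(N\lambda(z)^p-\alpha M\big)\|\delta\| ,
\]
where $N=N(\Lambda^*,\aU,\gamma,\alpha)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{le:cut} with $m=M$ to both sets. Use
$t(\zeta)\le\ee^{-\alpha M}\|\psi^{\G^{(j)}}(\zeta)\|_\alpha$, the
monotonicity of $\lambda$, and $1+z/\ell\le\ee^{\lambda(z)}$.
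\end{proof}

For thin specimens the explicit bound \eqref{eq:old1} remains preferable. The
next result shows that the growth in Theorem \ref{th:weighted} cannot be made
polynomial in this generality.

\begin{proposition}[No polynomial bound]
Let $\Lambda^*=\Z^3$ and $\nu=(0,0,1)$, and fix $\gamma$, $\CU$, $\aU$, and
$\alpha>0$. There are no $N$ and $s$ such that
$\|\psi^\G(z)\|_\alpha\le N(1{+}z/\ell)^s\|\delta\|$ holds for all $k_0$, all
admissible $\G$, all potentials satisfying \eqref{eq:U}, and all $z\ge0$.
\end{proposition}
\begin{proof}
Identify $\R^2{\times}\{0\}$ with $\mathbb C$ and fix $n\in\mathbb N$. Choose a
rational point $\omega\ne1$ on the unit circle so close to $1$ that
$|\omega^j{-}1|>j|\omega{-}1|/2$ for $1\le j\le n$. For infinitely many
$m\in\mathbb N$ the points $g_j=m(\omega^j{-}1)$, $0\le j\le n$, lie in
$\Z^3$. Let $\G$ consist of these points and take $k_0=(m,0,m)$. Then
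$\sigma_g=0$ and $\rho_g=\rho_0$ on $\G$. With $L=m|\omega{-}1|$ we have
$|g_i{-}g_j|=L$ if and only if $|i{-}j|=1$.

Set $U_g=\CU\ee^{-\aU L}$ for $|g|=L$ and $U_g=0$ otherwise. Then
$\psi^\G(z)=\ee^{\ii tA}\delta$, where $A$ is the adjacency matrix of a path
and $t=\pi\ee^{-\aU L}z/\ell$. Since
$(\ee^{\ii tA})_{n,0}=(\ii t)^n/n!+O(t^{n+1})$, we can fix $t>0$, independent
of $m$, for which this entry is nonzero. At $z=t\ell\,\ee^{\aU L}/\pi$ we get
$\|\psi^\G(z)\|_\alpha\ge c_n\ee^{\alpha nL/2}\|\delta\|$. Letting
$m\to\infty$ forces $s\ge n\alpha/(2\aU)$, and $n$ was arbitrary.
\end{proof}

\subsection{Averaging via a phase transformation}\label{su:averaging}

We now reduce from a ball of beams to a sublattice. Write $k_0=q+\theta$,
where $\theta$ is a tilt, and set $\Gamma=\{g\in\Lambda^*\mid q\cdot g=0\}$.
We assume that there are a gap $K>0$ and a radius $M$ with
\begin{subequations}\label{eq:H}
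\begin{align}
&\rho_0\ge\gamma|k_0|,\qquad K\le|k_0|,\qquad
|q\cdot g|\ge K\ \text{ for all }g\in\G^{2M}\setminus\Gamma,\label{eq:H1}\\
&N_*\big(1+\CU^{1/2}+|\theta|\big)\le M\le K^{1/2}/N_* .\label{eq:H2}
\end{align}
\end{subequations}
Here $N_*=N_*(\Lambda^*,\aU,\gamma)$ is a sufficiently large constant. The
small parameter is $\varepsilon:=\CU/K\le1$.

\begin{theorem}[Reduction to a sublattice]\label{th:reduction}
Assume \eqref{eq:H}. Let $\G$ and $\G'$ be admissible sets with
$\G^M\subset\G$ and $\G'\cap\G^M=\Gamma\cap\G^M$. Then, for all $z\ge0$,
\begin{equation}\label{eq:reduction}
\|\psi^{\G'}(z)-\psi^\G(z)|_{\G'}\|\le
N\Big(\varepsilon^2+\varepsilon^2\frac z{|k_0|}+\frac z\ell\,\ee^{-cM}\Big)\|\delta\| .
\end{equation}
\end{theorem}

The reason for the gain over \cite{KMM} can be seen in Bethe's second-order
term $\sum_{h\notin\Gamma}|U_h|^2/\sigma_h$. Each summand is of size
$\CU^2/K$, but those for $h$ and $-h$ cancel to leading order. The proof
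below does not use this expansion. It removes the coupling by a phase factor,
which keeps the estimate uniform in $\CU$.

For large $N_*$, assumption \eqref{eq:H} implies that $\G^M$ is admissible
and that $\rho_0/2\le\rho_g\le2\rho_0$ on $\G^M$. So on $\G^M$ the quantities
$|v|_2$ and $\|v\|/\|\delta\|$ agree up to a factor $\sqrt2$. From now on we
use Section \ref{su:weights} with
\[
a=\aU/2,\qquad\beta=\aU/4,\qquad L=\gamma M/600,\qquad\eta:=\ee^{-\beta L}.
\]
For large $N_*$ we have $L\ge1$, $\sqrt{2\sigma_*}\le M/50$,
$\sigma_*\le|k_0|$, and $|\theta|\le M/300$.

\begin{lemma}[Localization]\label{le:local}
Assume \eqref{eq:H}, let $\G$ be admissible, and let
$0\le2\kappa z\eta\le1$. Then, for all $m\ge M/4$,
\[
\|\psi^\G(z)|_{\G\setminus\G^{m}}\|\le N\eta\,\|\delta\|\qquad\text{and}\qquad
\|\psi^\G(z)-\psi^{\G\cap\G^m}(z)\|\le N\frac z\ell\,\eta\,\|\delta\| .
\]
\end{lemma}
\begin{proof}
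We claim that for each $\tau$ there is $r\in\{0,M/6\}$ such that no
$g\in\cR_\tau$ satisfies $r<|g|<r+3L$. If $\cR_\tau\cap\G^{3L}$ is empty,
take $r=0$. Otherwise pick $h$ in this set. From
$2|\tau|\rho_h\le|\sigma_h|+\sigma_*\le(9L{+}1)|k_0|$ we find
$|\tau|\le10L/\gamma=M/60$. So $\xi=\theta+\tau\nu$ satisfies
$|\xi|\le M/50$. For $g\in\cR_\tau\cap\G^M$, identity \eqref{eq:sphere} gives
\[
\big|2q\cdot(g{-}h)+|g{+}\xi|^2-|h{+}\xi|^2\big|\le2\sigma_* .
\]
Thus $|q\cdot(g{-}h)|\le2M^2+\sigma_*<K$, and \eqref{eq:H1} forces
$q\cdot(g{-}h)=0$. The same inequality now yields
$|g|\le|h|+2|\xi|+\sqrt{2\sigma_*}<M/6$. So $r=M/6$ has the claimed property.

The weight $f_\tau(x)=a\min\{L,(|x|{-}r{-}L)_+\}$ is $(\tau,L)$-flat. It
dominates $\Phi(x)=a\min\{L,(|x|{-}M/6{-}L)_+\}$, which equals $aL=2\beta L$
for $|x|\ge M/4$. By Proposition \ref{pr:flat},
\[
\|\psi^\G(z)|_{\G\setminus\G^{m}}\|\le N\kappa z\eta^2\|\delta\|
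\le N\eta\min\{1,z/\ell\}\|\delta\| .
\]
This is the first estimate, and Lemma \ref{le:cut} gives the second.
\end{proof}

Let $P$ denote the restriction of sequences to $\Gamma$, and let $Q=I-P$.

\begin{lemma}[Decoupling]\label{le:decouple}
Assume \eqref{eq:H} and let $H$ be the generator for $\G^M$. Then
$\|Q\ee^{\ii zH}P\|+\|P\ee^{\ii zH}Q\|\le N\varepsilon$ for all $z\in\R$.
\end{lemma}
\begin{proof}
Write $H=H_0+W$ with $H_0=R^{-1}\Sigma$, and set $\Omega=K/\rho_0$. By
\eqref{eq:W} we have $\|W\|\le N\varepsilon\Omega$. On $\G^M$ we have
$|\sigma_g+2q\cdot g|\le3M^2$. Hence, for large $N_*$, the diagonal entries of
$H_0$ have modulus at most $\Omega/4$ on $\Gamma$ and at least $\Omega$ off
$\Gamma$. Let $\Pi$ be the spectral projection of $H$ for
$[-\Omega/2,\Omega/2]$ and $\Pi'=I-\Pi$. The identities
\[
H_0Q\Pi=Q\Pi\,H\Pi-QW\Pi,\qquad H\Pi'P=\Pi'P\,H_0P+\Pi'WP
\]
give $\Omega\|Q\Pi\|\le\frac\Omega2\|Q\Pi\|+\|W\|$ and
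$\frac\Omega2\|\Pi'P\|\le\frac\Omega4\|\Pi'P\|+\|W\|$. Since
$Q\ee^{\ii zH}P=Q\Pi\ee^{\ii zH}P+Q\ee^{\ii zH}\Pi'P$, its norm is at most
$6\|W\|/\Omega$. The other bound follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reduction}]
We choose $c$ such that $\ee^{-cM}=\eta$. The left-hand side of
\eqref{eq:reduction} is at most $2\|\delta\|$, so we may assume
$2\kappa z\eta\le1$. All estimates below hold on $[0,z]$.

\STEP{Step 1. Reduction to finite systems.}
Let $\psi=\psi^{\G^M}$ and $\varphi=\psi^{\Gamma\cap\G^{M/2}}$. Lemma
\ref{le:local} gives
\begin{equation}\label{eq:finite}
\|\psi^\G-\psi\|+\|\psi^{\G'}-\varphi\|\le N(z/\ell)\,\eta\,\|\delta\| .
\end{equation}
Since $\psi|_{\G'}=P\psi$, it remains to estimate $|P\psi-\varphi|_2$. The
coefficients $U_g$ with $|g|>2M$ do not enter the equations for $\psi$ and
$\varphi$, and we set them to $0$.

\STEP{Step 2. The phase transformation.}
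We identify a sequence $v$ with the periodic function
$\sum_gv_g\ee^{2\pi\ii g\cdot x}$, treating $x$ and $z$ as independent
variables. Then $|\cdot|_2$ is the normalized $L^2$ norm, convolution becomes
multiplication, and $D=(2\pi\ii)^{-1}\nabla_x$ multiplies $v_g$ by $g$. Write
$D^2=D\cdot D$ and define
\[
\cA=\frac\ii\pi(\rho_0+\nu\cdot D)\partial_z-2\theta\cdot D-D^2+(P\cU),\qquad
\cL=\cA-2q\cdot D+(Q\cU),
\]
where $P\cU$ and $Q\cU$ act by multiplication. The differential equation
\eqref{eq:DHW} says that $\cL\psi^\G$ vanishes on $\G$. As $\Gamma$ is a
group, $\cA$ commutes with $P$. For a function $m(x)$ the product rule gives
\[
[\cA,m]=\cB_m:=(Dm)\cdot\cY-(D^2m),\qquad\text{where }
\cY=\frac\ii\pi\nu\,\partial_z-2\theta-2D .
\]
Define trigonometric polynomials $w$ and $\widetilde w$ by
\[
w_g=\frac{U_g}{2q\cdot g},\qquad\widetilde w_g=\frac{U_g}{(2q\cdot g)^2}
\qquad\text{for }g\in\G^{2M}\setminus\Gamma,
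\]
with all other coefficients equal to $0$. Then $2q\cdot Dw=Q\cU$, and hence
\[
\ee^{-w}\cL\,\ee^w=\cA-2q\cdot D+\cB_w-Dw\cdot Dw .
\]
Our approximate solution is
\[
\Psi=\ee^w(\varphi+\chi)\qquad\text{with }\chi=\cB_{\widetilde w}\varphi .
\]
Since $\varphi$ and $\cY\varphi$ are supported in $\Gamma$, we have $P\chi=0$
and $2q\cdot D\chi=\cB_w\varphi$. Therefore
\begin{equation}\label{eq:res}
\cL\Psi=\ee^w\big(\cA\varphi+\cA\chi+\cB_w\chi-(Dw\cdot Dw)(\varphi{+}\chi)\big)
\qquad\text{and}\qquad P\cA\chi=0 .
\end{equation}

\STEP{Step 3. Size of the terms.}
The norm $|m|_*=\sum_g\ee^{\aU|g|/2}|m_g|$ is submultiplicative and satisfies
$|mv|_2\le|m|_*|v|_2$. By \eqref{eq:U} and \eqref{eq:H1}, the functions $w$,
$\widetilde w$, and $P\cU$, together with their derivatives up to order four,
are bounded in this norm by $N\varepsilon$, $N\varepsilon/K$, and $N\CU$,
respectively. In particular $|\ee^w{-}1|_*\le N\varepsilon$ and
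$|\ee^w{-}1{-}w|_*\le N\varepsilon^2$.

The generator for $\varphi$ has norm at most $N(M^2{+}\CU)/\rho_0\le N$.
Hence $|\varphi|_2+|\dot\varphi|_2+|\ddot\varphi|_2\le N$, and
\begin{equation}\label{eq:mu}
\mu:=\CU+\sup_{[0,z]}\Big(|\varphi|_2+\sum_i|\cY_i\varphi|_2
+\sum_{i,j}|\cY_i\cY_j\varphi|_2\Big)\le NM^2\le NK .
\end{equation}
The sequence $\cA\varphi=P\cL\varphi$ vanishes on $\G^{M/2}$ and equals
$(P\cU)\varphi$ elsewhere. We split $\varphi$ at $|g|=M/4$ and apply Lemma
\ref{le:local} to the outer part. This gives
\[
|\cA\varphi|_2\le N\CU(\ee^{-\aU M/8}+\eta)\le N\CU\eta .
\]
Moreover, $\cA\varphi$ is supported in $\G^{3M}$ and
$|\partial_z\cA\varphi|_2\le N\CU$. With $M\eta\le N$ we get
$|\cY\cA\varphi|_2\le N\CU$. From $[\cA,\cY_j]=2(D_jP\cU)$ we obtain
\[
\cA\chi=\sum_j\cB_{D_j\widetilde w}\cY_j\varphi+2(D\widetilde w\cdot DP\cU)\varphi
-\cB_{D^2\widetilde w}\varphi+\cB_{\widetilde w}\cA\varphi .
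\]
Each term in $\chi$, $\cY\chi$, and $\cA\chi$ is thus a derivative of
$\widetilde w$ times a function of norm at most $N\mu$. Hence
\begin{equation}\label{eq:chi}
|\chi|_2+|\cY\chi|_2+|\cA\chi|_2\le N\varepsilon\mu/K\le N\varepsilon .
\end{equation}

\STEP{Step 4. The residual on $\G^M$.}
Let $\Psi^M=\Psi|_{\G^M}$ and $F=(\cL\Psi^M)|_{\G^M}$. We have
$\Psi=\ee^w(1{-}D^2\widetilde w)\varphi+\ee^wD\widetilde w\cdot\cY\varphi$,
where $\varphi$ is supported in $\G^{M/2}$. So only coefficients of the
multipliers with $|g|>M/2$ contribute to $\Psi-\Psi^M$, and
$|\Psi{-}\Psi^M|_2\le N\ee^{-\aU M/4}\le N\eta$. On $\G^M$ we have
$F=\cL\Psi-\cU(\Psi{-}\Psi^M)$. Hence \eqref{eq:res} and \eqref{eq:chi} give
\begin{equation}\label{eq:F}
F=\big(\cA\chi-(Dw\cdot Dw)\varphi\big)\big|_{\G^M}+F_1,\qquad
|F_1|_2\le N\big(\varepsilon^2\mu/K+\varepsilon^3+\CU\eta\big).
\end{equation}
Since $P\cA\chi=0$, we conclude
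\begin{equation}\label{eq:PF}
|PF|_2+\varepsilon|QF|_2\le N(\varepsilon^2+\CU\eta).
\end{equation}
Similarly, $\Psi-\varphi=w\varphi+\chi+O(\varepsilon^2)$ and
$P(w\varphi{+}\chi)=0$ imply
\begin{equation}\label{eq:close}
|P(\Psi^M{-}\varphi)|_2+\varepsilon|Q(\Psi^M{-}\varphi)|_2\le N\varepsilon^2 .
\end{equation}

\STEP{Step 5. Combined estimate.}
The difference $Z=\Psi^M-\psi$ solves
\begin{equation}\label{eq:Z}
\dot Z=\ii HZ-\ii R^{-1}F,\qquad Z(0)=\Psi^M(0)-\varphi(0).
\end{equation}
Lemma \ref{le:decouple} gives
$|P\ee^{\ii\zeta H}v|_2\le N(|Pv|_2+\varepsilon|Qv|_2)$. So Duhamel's formula,
\eqref{eq:PF}, and \eqref{eq:close} yield
\[
|PZ(z)|_2\le N\varepsilon^2+N\frac z{\rho_0}(\varepsilon^2+\CU\eta).
\]
By \eqref{eq:close} the same bound holds for $|P\psi(z)-\varphi(z)|_2$.
Together with \eqref{eq:finite} this proves \eqref{eq:reduction}.
\end{proof}

\section{Special approximations}\label{se:special}

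\subsection{Approximation via the lowest-order Laue zone}

Fix a zone axis, i.e.\ a unit vector $n$ such that
$\Gamma=\Lambda^*\cap n^\perp$ has rank $d-1$. Then $n\cdot\Lambda^*=b\,\Z$
for some $b>0$, and constants may now also depend on $b$. Let $k_0=|k_0|n$,
and let $\kappa_*$ be the minimal distance in $\Lambda^*$. Following
\cite[Sec.\,4.2]{KMM}, the set $\G_\LZ$ consists of the points of $\Gamma$
within distance $\kappa_*/2$ of the Ewald sphere, i.e.
\[
\G_\LZ=\big\{g\in\Gamma\ \big|\ |g|^2\le\kappa_*|k_0|+\kappa_*^2/4\big\}.
\]

\begin{theorem}[LOLZ approximation for all thicknesses]\label{th:LOLZ}
Assume \eqref{eq:U} and $n\cdot\nu\ge\gamma$. There are $k_*$, $N$, and $c$,
independent of $\CU$, such that for $|k_0|\ge k_*$ the error \eqref{eq:defE}
satisfies
\[
\cE(z)\le N\Big(\frac{\CU^2}{|k_0|^2}+\frac{\CU^2}{|k_0|^3}\,z
+\frac{\CU}{|k_0|}\,z\,\ee^{-c|k_0|^{1/2}}\Big)\qquad\text{for all }z\ge0 .
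\]
If $\CU\ge1$, then the last term can be omitted.
\end{theorem}
\begin{proof}
Take $q=k_0$, $\theta=0$, $K=\min\{1,b\}|k_0|$, and $M=c_1|k_0|^{1/2}$. Here
$c_1\le\kappa_*^{1/2}$ is so small that $M\le K^{1/2}/N_*$. Then
\eqref{eq:H1} holds and $\G_\LZ\cap\G^M=\Gamma\cap\G^M$. For large $k_*$ the
set $\G_\LZ$ is admissible, and \eqref{eq:H2} holds whenever
$\CU\le c_2|k_0|$ with $c_2=(c_1/(2N_*))^2$. In this case we apply Theorem
\ref{th:reduction} with $\G=\G_\gamma$ and $\G'=\G_\LZ$. If $\CU>c_2|k_0|$,
the estimate follows from $\cE\le2$. The last assertion follows from
$\ee^{-c|k_0|^{1/2}}\le N|k_0|^{-2}$.
\end{proof}

\begin{remark}[Tilts and the number of beams]\label{re:few}
Fix the potential and let $k_0=kn+\theta$ with bounded $\theta$, as is the
case under two-beam conditions. For large $k$, Theorem \ref{th:reduction}
applies with $q=kn$, $K=\min\{1,b\}k/2$, and $M=(2/c)\log k$, where $c$ is
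the constant in \eqref{eq:reduction}. So the accuracy $O(k^{-2}+zk^{-3})$ is
already reached by $\Gamma\cap\G^M$. This set has $O((\log k)^{d-1})$ beams,
while $\G_\LZ$ has about $k^{(d-1)/2}$.
\end{remark}

\subsection{Optimality of the estimate}

Both error terms are really present. The first is the flux carried by the
beams outside $\Gamma$. The second is a phase drift caused by the effective
potential $-Dw\cdot Dw$ in \eqref{eq:F}, which has a sign and so cannot
average out.

\begin{theorem}[Exact order of the LOLZ error]\label{th:sharp}
Let $\nu=n$ be a zone axis. Fix a potential satisfying \eqref{eq:U} with
$U_h\ne0$ for some $h\notin\Gamma$. Then there are $k_*$, $N$, and $c$,
depending also on $\cU$, such that \eqref{eq:sharp} holds for all
$|k_0|\ge k_*$ and all $z_*\ge1$.
\end{theorem}
\begin{proof}
We may assume $\CU\ge1$. The upper bound follows from Theorem \ref{th:LOLZ}
and $\cE\le2$. For the lower bound write $k=|k_0|=\rho_0$. We use the
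notation of the proof of Theorem \ref{th:reduction}, with $K$ and $M$ as in
the proof of Theorem \ref{th:LOLZ}. Then $\varepsilon\le N/k$ and
$\eta=\ee^{-c\sqrt k}$. We consider only $z\le k^3$, so that
$2\kappa z\eta\le1$ for large $k$. As $\rho_g=k$ on $\Gamma$, we have
$|\varphi|_2=1$, and \eqref{eq:finite} gives
\[
\cE(z)=|P\psi(z)-\varphi(z)|_2+O(k^{-3}).
\]

\STEP{Step 1. Loss of flux.}
Since $\sigma_0=0$, we have
$\|\dot\psi\|=\|R^{-1}\bbU\delta\|\le N\|\delta\|/k$. Thus
$|\psi-\delta|_2\le N/k$ on $[0,1]$, and there
\[
\dot\psi_h=\ii\omega\psi_h+\ii\pi U_h/k+O(k^{-2})
\qquad\text{with }\omega=\pi\sigma_h/\rho_h,\quad|\omega|\le N .
\]
Choose $z_1\in{]0,1]}$ independent of $k$ with $|\omega|z_1\le1$. Integration
gives $|\psi_h(z_1)|\ge c/k$ for large $k$. By conservation of the flux,
$|P\psi(z_1)|_2^2\le1-ck^{-2}$. With $|\varphi|_2=1$ we find
\begin{equation}\label{eq:low1}
\cE(z_1)\ge ck^{-2}.
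\end{equation}

\STEP{Step 2. The leading part of the residual.}
In the same way $|\dot\varphi|_2\le N/k$. Since $\sigma_g=-|g|^2$ on
$\Gamma$, the equation for $\varphi$ gives $|D^2\varphi|_2\le N_1$, with
$N_1$ independent of $k$ and $z$. Also $|D\dot\varphi|_2\le NM/k\le N$ and
$|\ddot\varphi|_2\le N$. So \eqref{eq:mu} improves to $\mu\le N$. By
\eqref{eq:U} the vector field $Dw$ is real. Now \eqref{eq:chi},
\eqref{eq:F}, and $P\cA\chi=0$ yield
\[
|F|_2\le Nk^{-2}\qquad\text{and}\qquad(F,\varphi)=-|\varphi\,Dw|_2^2+O(k^{-3}).
\]
As $k\to\infty$, the field $kDw$ converges uniformly to
\[
V(x)=\sum_{g\in\Lambda^*\setminus\Gamma}\frac{U_g}{2\nu\cdot g}\,g\,\ee^{2\pi\ii g\cdot x}.
\]
This field is real-analytic and not identically zero, so it is nonzero almost
everywhere. Hence $v\mapsto|vV|_2^2$ has a positive minimum $2c_0$ on the set
$\{v\mid|v|_2=1,\ |D^2v|_2\le N_1\}$, which is compact in $L^2$. For large
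$k$ we obtain $\operatorname{Re}(F,\varphi)\le-c_0k^{-2}$ on $[0,k^3]$.

\STEP{Step 3. Drift of the phase.}
Let $J=k^{-1}\langle Z,\psi\rangle$. By \eqref{eq:Z} and the symmetry of $H$
we have $\dot J=-\ii\pi k^{-1}(F,\psi)$. Lemma \ref{le:decouple} gives
$|Q\psi|_2\le N/k$. Together with the upper bound for $\cE$ this shows
$|\psi-\varphi|_2\le N(k^{-1}+zk^{-3})$. Thus there is $c_3\in{]0,1]}$ such
that, for large $k$ and $z\le c_3k^3$,
\[
\operatorname{Im}\dot J=-\frac\pi k\operatorname{Re}(F,\psi)
\ge\frac\pi{k^3}\big(c_0-Nk^{-1}-Nzk^{-3}\big)\ge\frac{c_0}{k^3}.
\]
On the other hand, \eqref{eq:close} gives
$|J|\le|PZ|_2+2|QZ|_2|Q\psi|_2\le\cE+Nk^{-2}$. Since $\cE(0)=0$, integration
yields
\begin{equation}\label{eq:low2}
c_0zk^{-3}\le\cE(z)+Nk^{-2}\qquad\text{for }0\le z\le c_3k^3 .
\end{equation}

\STEP{Step 4. Combined estimate.}
Let $\cE_*=\sup_{[0,z_*]}\cE$. By \eqref{eq:low1} we have $k^{-2}\le N\cE_*$.
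Inserting this into \eqref{eq:low2} with $z=\min\{z_*,c_3k^3\}$ gives
$\min\{z_*k^{-3},c_3\}\le N\cE_*$. These two inequalities imply the lower
bound.
\end{proof}

\subsection{Systematic-row approximation}

We use the setting of \cite[Sec.\,4.4]{KMM}. Thus $\Lambda^*=\Z^3$,
$\nu=(0,0,1)$, $\gamma=1/2$, and $k_0=(k_x,0,k_z)$ with $k_z>0$ and
$k_x=c_*|k_0|^{2/3}$ for a fixed $c_*>0$. The row is
$\G_{\rm row}=\{(0,j,0)\mid|j|\le|k_0|^{1/4}\}$. In \cite[Thm.\,4.3]{KMM} the
relative error is bounded by $N(|k_0|^{-2}+\CU^2|k_0|^{-3/2}z_*)$ for
$z_*\le N_0|k_0|^{1/5}\ell$.

\begin{theorem}[Systematic row]
There are $k_*$, $N$, and $c$, depending only on $\aU$ and $c_*$, such that
for $|k_0|\ge k_*$, $\CU\le c|k_0|^{1/2}$, and all $z\ge0$
\[
\|\psi^{\G_{\rm row}}(z)-\psi^{\G_\gamma}(z)|_{\G_{\rm row}}\|\le
N\Big(\frac{\CU^2}{|k_0|^{4/3}}+\frac{\CU^2}{|k_0|^{7/3}}\,z
+\frac z\ell\,\ee^{-c|k_0|^{1/4}}\Big)\|\delta\| .
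\]
\end{theorem}
\begin{proof}
Take $q=k_0$, $\theta=0$, $K=k_x$, and $M=|k_0|^{1/4}$. Let $g\in\G^{2M}$. If
$g_z\ne0$, then $|q\cdot g|\ge k_z-2c_*|k_0|^{11/12}\ge K$ for large $|k_0|$.
If $g_z=0$ and $g_x\ne0$, then $|q\cdot g|\ge K$ as well. So \eqref{eq:H}
holds for large $k_*$ and small $c$, and $\Gamma\cap\G^M=\G_{\rm row}$. Now
apply Theorem \ref{th:reduction}.
\end{proof}

As in Remark \ref{re:few}, a radius $M\sim\log|k_0|$ suffices for a fixed
potential. Table \ref{tab} summarizes the orders.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c||c|c|}\hline
&\multicolumn{2}{c||}{Laue zone}&\multicolumn{2}{c|}{systematic row}\\
&\cite{KMM}&here&\cite{KMM}&here\\\hline
error at $z_*\sim\ell$&$|k_0|^{-1}$&$|k_0|^{-2}$&$|k_0|^{-1/2}$&$|k_0|^{-4/3}$\\\hline
$z_*$ with error $o(1)$&$O(|k_0|^{4/3})$&$o(|k_0|^{3})$&$O(|k_0|^{6/5})$&$o(|k_0|^{7/3})$\\\hline
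number of beams&$|k_0|$&$(\log|k_0|)^2$&$|k_0|^{1/4}$&$\log|k_0|$\\\hline
\end{tabular}
\caption{Proved orders for $d=3$, a fixed potential, and $|k_0|\to\infty$.}
\label{tab}
\end{table}

\section{Comparison with simulations}

We close by evaluating the error terms for the GaAs example of
\cite[Sec.\,5]{KMM}. There the lattice constant is $\alpha_*=0.565$\,nm, and
$|k_0|=608.3\,\mathrm{nm}^{-1}$, $\ell=60.8$\,nm, and $z_*=113$\,nm. With
physical units restored, the main terms in \eqref{eq:old2} and
\eqref{eq:new2} are
\[
\frac{\alpha_*z_*}{\ell^2}\approx1.7\cdot10^{-2}\qquad\text{and}\qquad
\frac{\alpha_*^2}{\ell^2}\Big(1+\frac{z_*}{\alpha_*^2|k_0|}\Big)\approx1.4\cdot10^{-4}.
\]
That paper lists the exit amplitudes of the two main beams, both for the six
beams of the lowest zone and for a reference system of 30 beams. They differ
by $1.0\cdot10^{-5}$ and $2.0\cdot10^{-5}$. The new scaling thus accounts for
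two of the three orders of magnitude between \eqref{eq:old2} and the observed
error. This compares orders only, since we have not evaluated $N$ and $N_*$
for these data.

\end{document}
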